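# Sparse spanning k-connected subgraphs of tournaments: the sharp quadratic term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every strongly $k$-connected tournament on $n$ vertices has a strongly $k$-connected spanning subgraph with at most $kn+\binom k2+O(k)$ arcs. The best previous bound was $kn+800k^2$, and $kn+\binom k2$ arcs can be necessary. More generally, consider a strongly $k$-connected digraph in which each vertex has at most $d$ non-neighbours. We show that a strongly $k$-connected spanning subgraph needs only $O(k+d)$ more arcs than a spanning subgraph with all in- and out-degrees at least $k$. This error term is best possible up to a constant factor.

## 1. Introduction

Digraphs have no loops or parallel arcs, but may have 2-cycles. A digraph is *$k$-strong* (strongly $k$-connected) if it has more than $k$ vertices and remains strongly connected after deleting any set of fewer than $k$ vertices. Let $\overline\Delta(D)$ be the maximum number of non-neighbours of a vertex of $D$. Thus $\overline\Delta(D)=0$ for tournaments and, more generally, for semicomplete digraphs.

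For a $k$-strong digraph $D$ on $n$ vertices, define:

- $\mu_k(D)$, the minimum number of arcs in a $k$-strong spanning subgraph;
- $h_k(D)$, the minimum number of arcs in a spanning subgraph with all in- and out-degrees at least $k$.

Clearly $kn\le h_k(D)\le\mu_k(D)$.

### Previous results

Bang-Jensen [1] asked whether $\mu_k(T)-kn$ is bounded by a function of $k$ for $k$-strong tournaments $T$. Let $g(k)$ be the least such bound.

- A construction of Bang-Jensen, Huang and Yeo [2] gives $g(k)\ge\binom k2$.
- Kang, Kim, Kim and Suh [5] proved $g(k)\le750k^2\log_2(k+1)$.
- Kang [4] proved $g(k)\le 800k^2$, the best previous general bound. More generally, he showed that
$$\mu_k(D)\le kn+800k(k+d)\qquad\text{if }\overline\Delta(D)\le d,\tag{1}$$
and he conjectured the bound $kn+kd+O(k^2)$.
- Zhou, Bang-Jensen and Yan [9] recently obtained $\mu_k(T)\le kn+98k^2+38k+3$ under the extra assumption that all in- and out-degrees are at least $26k+15$.

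For the analogous problem on arc-connectivity in tournaments, the bound $kn+136k^2$ is proved in [2]. It is improved in [10] to $kn+8k^2-10k$ for $k\ge2$ and $n$ sufficiently large in terms of $k$.

### New results

**Theorem 1.** Every $k$-strong tournament or semicomplete digraph on $n$ vertices has a $k$-strong spanning subgraph with at most
$$kn+\binom k2+2400k$$
arcs. Consequently $g(k)=k^2/2+O(k)$.

This determines $g(k)$ asymptotically. We have not optimised the constant 2400. As it stands, the bound improves on [4] for all $k\ge4$, and on [9] for all $k\ge25$, with no degree assumption.

Theorem 1 follows from an estimate that applies to each individual digraph.

**Theorem 2.** If $D$ is $k$-strong and $\overline\Delta(D)\le d$, then
$$\mu_k(D)\le h_k(D)+2400(k+d).$$

To state its extremal consequence, let
$$\varphi(k,d)=\max_J\big(k|V(J)|-|E(J)|\big)-k,$$
where $J$ ranges over the graphs whose complement has maximum degree at most $d$. We will see that
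$$\max\Big\{kd,\binom k2\Big\}\le\varphi(k,d)\le kd+\binom k2,\tag{2}$$
and that $\varphi(k,d)=kd$ when $d\ge2k-1$.

**Theorem 3.** The maximum of $\mu_k(D)-k|V(D)|$ over all $k$-strong digraphs with $\overline\Delta(D)\le d$ lies between $\varphi(k,d)$ and $\varphi(k,d)+2400(k+d)$.

Theorem 1 is the case $d=0$. For $k\ge2$, the maximum is $(1+O(1/k))\varphi(k,d)$, uniformly in $d$. In particular, Kang's conjecture holds whenever $d=O(k^2)$, and in general the coefficient $800k$ of $d$ in (1) can be replaced by $k+2400$.

Bang-Jensen, Huang and Yeo [2] conjectured that, for tournaments, the arc-connectivity analogue of $\mu_k$ equals $h_k$. Our last result shows that the corresponding statement for vertex-connectivity is false, and that the error term in Theorem 2 has the right order.

**Theorem 4.** For all $k\ge10$ and $d\ge0$ there is a $k$-strong oriented graph $D$ with $\overline\Delta(D)\le d$ and $\mu_k(D)\ge h_k(D)+(k+d)/45$.

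### Method

We order the vertices by a median order. We then choose a subgraph $M$ with in- and out-degrees at least $k-1$ and with no long forward arcs, together with a system $P$ of disjoint paths made entirely of long forward arcs.

Consider a set $A$ of vertices away from the ends of the order. Its first vertex and that vertex's $M$-out-neighbours all precede the $|A|$ successors of $A$ in $P$. Hence $A$ has at least $k$ out-neighbours outside itself. Connectivity therefore reduces to a degree problem, apart from $O(k+d)$ vertices at the two ends, each of which costs $O(1)$ extra arcs.

The use of forward arcs in a suitable ordering, together with $k$ disjoint return paths, comes from [5].

## 2. Preliminaries

We identify spanning subgraphs with their arc sets. For vertex sets $X,Y$, possibly overlapping, $e_H(X,Y)$ is the number of arcs of $H$ with tail in $X$ and head in $Y$. We write $N_H^+[A]$ for the union of $A$ and its out-neighbours, and define $N^-_H[A]$ similarly. For a function $f$ on vertices, $f(X)=\sum_{x\in X}f(x)$.

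A *separation* is a partition $(A,S,B)$ of the vertex set with $A,B\neq\emptyset$, $|S|\le k-1$, and no arc from $A$ to $B$. A digraph with more than $k$ vertices is $k$-strong exactly when it has no separation.

The first three lemmas are known. We include their short proofs.

**Lemma 5.** Let $G$ be a digraph on $V$, and let $f^+,f^-$ be integer functions with $0\le f^\pm\le d_G^\pm$. The minimum number of arcs in a spanning subgraph $H$ with $d_H^\pm\ge f^\pm$ is
$$\max_{X,Y\subseteq V}\big(f^+(X)+f^-(Y)-e_G(X,Y)\big).$$

*Proof.* Counting the arcs with tail in $X$ or head in $Y$ gives the lower bound. By the max-flow min-cut theorem, the largest subgraph with degrees at most $f^\pm$ has
$$\nu=\min_{X,Y}\big(f^+(V\setminus X)+f^-(V\setminus Y)+e_G(X,Y)\big)$$
arcs. Adding at most one arc for each missing unit of degree gives a suitable $H$ with at most $f^+(V)+f^-(V)-\nu$ arcs. ∎

The next lemma is Mader's alternating cycle theorem [7], in the form exploited by Cheriyan and Thurimella [3].

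**Lemma 6.** Let $H$ be a spanning subgraph of a $k$-strong digraph $H'$, with all in- and out-degrees of $H$ at least $k-1$. Suppose every arc of $H'\setminus H$ has both ends in $U$. Then $H\cup F$ is $k$-strong for some $F\subseteq H'\setminus H$ with $|F|\le2|U|$.

*Proof.* Take a minimal $F\subseteq H'\setminus H$ such that $\Gamma=H\cup F$ is $k$-strong. For each $e\in F$ fix a separation $(A_e,S_e,B_e)$ of $\Gamma-e$. Then $e$ is the only arc of $\Gamma$ from $A_e$ to $B_e$.

Let $e=xy$ and $e'=xy'$ be distinct arcs of $F$, with separations $(A,S,B)$ and $(A',S',B')$. We claim that $|B'|<|A|$. Put
$$C=(A\cap S')\cup(S\cap S')\cup(S\cap A'),\qquad C^*=(B\cap S')\cup(S\cap S')\cup(S\cap B').$$
If $A\cap A'=\{x\}$, then $|C|\ge d^+_\Gamma(x)-2\ge k-1$. Otherwise $C\cup\{x\}$ separates $(A\cap A')\setminus\{x\}$ from $B$, and again $|C|\ge k-1$. Thus $|C|\ge|S|$, which gives $|A\cap S'|\ge|S\cap B'|$. Also $|C^*|=|S|+|S'|-|C|\le k-1$.

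Since $y\notin B'$ and $y'\notin B$, all arcs entering $B\cap B'$ come from $C^*$. As $\Gamma$ is $k$-strong, $B\cap B'=\emptyset$. Therefore
$$|B'|=|A\cap B'|+|S\cap B'|\le|A\cap B'|+|A\cap S'|<|A|,$$
as claimed. Symmetrically, $|A_{e'}|<|B_e|$ if distinct arcs $e,e'\in F$ have a common head.

View $F$ as a bipartite graph on two copies of $U$, one for tails and one for heads. A cycle in this graph would give $|A_{e_1}|>|B_{e_2}|>|A_{e_3}|>\dots>|A_{e_1}|$. So the graph is a forest, and $|F|\le2|U|$. ∎

The following is a variant of Lovász's surplus lemma [6].

**Lemma 7.** Let $D$ be $k$-strong, and let $U\subseteq V(D)$ with $|V(D)\setminus U|\ge k$. Let $H\subseteq D$ have all out-degrees at least $k-1$. Then there is $F\subseteq D\setminus H$ with $|F|\le|U|$ such that
$$|N^+_{H\cup F}[A]|\ge|A|+k\quad\text{for all nonempty }A\subseteq U.$$

*Proof.* The inequalities hold for $F=D\setminus H$. Take a minimal $F$ for which they hold. All its tails lie in $U$, so it suffices to show that they are distinct.

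Suppose $xy_1,xy_2\in F$ are distinct. By minimality there are sets $A_i\subseteq U$ containing $x$ such that $N_i=N^+_{(H\cup F)-xy_i}[A_i]$ has size at most $|A_i|+k-1$. Since $N_1\cup N_2=N^+_{H\cup F}[A_1\cup A_2]$, we obtain
$$|N_1\cap N_2|\le|A_1\cap A_2|+k-2.$$
If $A_1\cap A_2=\{x\}$, this contradicts $N_H^+[x]\subseteq N_1\cap N_2$. Otherwise it contradicts $N^+_{H\cup F}[(A_1\cap A_2)\setminus\{x\}]\subseteq N_1\cap N_2$. ∎

### Median orders

A *median order* of a tournament $T$ is an ordering of its vertices that maximises the number of forward arcs. Identify the vertices with $1,\dots,n$ in such an order. All intervals below are intervals of integers. Moving a single vertex cannot increase the number of forward arcs, so for $x<y$ we have
$$|N_T^+(x)\cap(x,y]|\ge\frac{y-x}2,\qquad|N_T^-(y)\cap[x,y)|\ge\frac{y-x}2.\tag{3}$$
Reversing all arcs and reversing the order gives a median order again. This is what "by symmetry" means below.

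**Lemma 8.** Let $A,S,B$ partition an interval $I=[x,y]$ of a median order of $T$, with $x\in A$ and $y\in B$. Suppose each vertex of $A$ has at most $\delta$ out-neighbours in $B$, and each vertex of $B$ has at most $\delta$ in-neighbours in $A$. Then
$$|I|<9|S|+16\delta.$$

*Proof.* Put $a=|A|$ and $u=|S|+2\delta$. Let $\pi$ be the number of pairs $(v,v')\in A\times B$ with $v<v'$. At most $\delta a$ of these pairs are forward arcs. Move $A$ to the end of $I$, keeping the orders within $A$ and within $I\setminus A$. The number of forward arcs increases by at least $\pi-2\delta a-|S|a$. Hence $\pi\le ua$.

Let $v$ be the $i$th largest vertex of $A$, and let $\beta_i=|B\cap(v,y]|$. In $[v,y)$, the vertex $y$ has at least $i-\delta$ out-neighbours and at most $\delta+|S|+\beta_i$ in-neighbours. By (3), $\beta_i\ge i-u$. Summing over $i$ gives
$$\frac{a(a+1)}2-ua\le\pi\le ua,$$
so $|A|<4u$. By symmetry $|B|<4u$. Thus $|I|<8u+|S|=9|S|+16\delta$. ∎

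## 3. Proof of Theorem 2

Put $K=k+d$, $V=V(D)$ and $n=|V|$. For $k\le3$, the theorem follows from (1). If $n\le1200K$, apply Lemma 6 with $H'=D$, $U=V$, and $H$ attaining $h_k(D)$. So assume that
$$k\ge4,\qquad n>1200K.$$

Form a tournament $T$ on $V$ by choosing one arc of $D$ for each adjacent pair and orienting the other pairs arbitrarily. At each vertex, at most $d$ arcs of $T$ are missing from $D$. Identify $V$ with $[1,n]$ in a median order of $T$, and set
$$\ell=70K,\qquad w=80K.$$
Call an arc $uv$ *long* if $v-u>w$. Backward arcs are never long. Let $G$ be obtained from $D$ by deleting all long arcs.

### Step 1. Return paths

We first show that $G$ is $k$-strong. Suppose it has a separation $(A,S,B)$. Then $D$ has arcs from $A$ to $B$, and all of them are long. Choose such an arc $xy$ with $y-x$ minimum. It is the only arc of $D$ from $A$ to $B$ inside $[x,y]$. Lemma 8, applied to the induced partition of $[x,y]$ with $\delta=d+1$, gives
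$$y-x<9(k-1)+16(d+1)\le16K<w,$$
a contradiction.

By Menger's theorem, $G$ contains $k$ vertex-disjoint paths from $[n-k+1,n]$ to $[1,k]$. Let $Q$ be the set of their arcs.

### Step 2. The degree problem without long arcs

**Proposition 9.** There is $M$ with $Q\subseteq M\subseteq G$, with all in- and out-degrees at least $k-1$, such that
$$|M|\le h_k(D)-n+156K.$$

*Proof.* Let $G'=G\setminus Q$ and $f^\pm(v)=k-1-d_Q^\pm(v)\in\{k-2,k-1\}$. Since $G$ is $k$-strong, $f^\pm\le d^\pm_{G'}$. Choose $X,Y\subseteq V$ maximising
$$\Psi(X,Y)=f^+(X)+f^-(Y)-e_{G'}(X,Y).$$
By Lemma 5, there is $M$ with $Q\subseteq M\subseteq G$, with the required degrees, and with $|M|=|Q|+\Psi(X,Y)$. To bound its size we analyse $X$ and $Y$. Put
$$Z=X\cap Y,\qquad W=V\setminus(X\cup Y).$$

Each $x\in X$ has at most $k-1$ out-neighbours in $Y$ in the digraph $G'$, since otherwise deleting $x$ from $X$ would increase $\Psi$. Allowing for one arc of $Q$ and $d$ non-neighbours, and arguing in the same way for $Y$, we obtain:

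> $(*)$ Each $x\in X$ has at most $K$ $T$-out-neighbours in $Y\cap[x-w,x+w]$. Each $y\in Y$ has at most $K$ $T$-in-neighbours in $X\cap[y-w,y+w]$.

**Claim A.** If $x\in X$, $y\in Y$ and $y-x\ge\ell$, then $|W\cap(x,y)|\ge4K$.

Passing to a subinterval, we may assume that $[x,y]$ is minimal with these three properties.

Suppose first that $y-x>w=\ell+10K$. By minimality, $(x,x+10K]$ contains no vertex of $X$. By (3), it contains at least $5K$ $T$-out-neighbours of $x$. By $(*)$, at most $K$ of these lie in $Y$. So at least $4K$ lie in $W$.

Now suppose that $y-x\le w$. Partition $[x,y]$ into
$$A=\{x\}\cup\big((X\setminus Y)\cap(x,y)\big),\quad B=\{y\}\cup\big((Y\setminus X)\cap(x,y)\big),\quad S=(Z\cup W)\cap(x,y).$$
By $(*)$, Lemma 8 applies with $\delta=K$. It gives $70K<9|S|+16K$, so $|S|\ge6K+1$. Also by $(*)$, the tournament $T[Z\cap(x,y)]$ has all out-degrees at most $K$, so it has at most $2K+1$ vertices. Hence $|W\cap(x,y)|\ge4K$, proving Claim A.

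**Claim B.** $|W|<2K$.

We have $\Psi(X,Y)\ge\Psi(V,\emptyset)=f^+(V)$. The function $f^--f^+$ equals 1 at the $k$ initial vertices of the paths of $Q$ and is nonpositive elsewhere. Since $Y=Z\cup(Y\setminus X)$ and $V\setminus X=W\cup(Y\setminus X)$, it follows that
$$e_{G'}(X,Y)\le f^-(Y)-f^+(V\setminus X)\le(k-1)|Z|-(k-2)|W|+k.\tag{4}$$

Choose $z_1<\dots<z_t$ greedily: $z_1=\min Z$, and $z_{i+1}$ is the least element of $Z$ that is at least $z_i+\ell$. Take $t=0$ if $Z$ is empty. The sets $Z_i=Z\cap[z_i,z_i+\ell)$ partition $Z$. Each $Z_i$ spans no long arc and at most $|Z_i|$ arcs of $Q$.

The $(j+1)$th vertex of $Z_i$ is adjacent in $D$ to at least $\max\{0,j-d\}$ earlier vertices of $Z_i$. Therefore
$$(k-1)|Z_i|-e_{G'}(Z_i,Z_i)\le k|Z_i|-e_D(Z_i,Z_i)\le k(d+1)+\binom k2.$$
Since $e_{G'}(X,Y)\ge\sum_i e_{G'}(Z_i,Z_i)$, inequality (4) gives
$$(k-2)|W|\le t\Big(kd+\frac{k(k+1)}2\Big)+k.$$
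As $k\ge4$, we have $k(k+1)/2+k<k^2$ and $k-2\ge k/2$. Hence
$$|W|<2K\max\{t,1\}.$$
On the other hand, Claim A applied to the pairs $z_i,z_{i+1}$ gives $|W|\ge4K(t-1)$. These inequalities force $t\le1$, proving Claim B.

Together, the claims show that
$$y-x<\ell\quad\text{for all }x\in X,\ y\in Y.\tag{5}$$
In particular, no long arc goes from $X$ to $Y$, so $e_G(X,Y)=e_D(X,Y)$. Inclusion–exclusion for the arcs of $Q$ now gives
$$|M|=|Q|+\Psi(X,Y)=(k-1)(|X|+|Y|)-e_D(X,Y)+e_Q(V\setminus X,V\setminus Y).$$
By Lemma 5, $k(|X|+|Y|)-e_D(X,Y)\le h_k(D)$. Also $|X|+|Y|\ge n-|W|$. Thus
$$|M|\le h_k(D)-n+|W|+e_Q(V\setminus X,V\setminus Y).$$

At most $2|W|$ of the arcs counted by the last term have an end in $W$. The others go from $Y$ to $X$. If $uv$ and $u'v'$ are two of these, then $u'<v+\ell\le u+w+\ell$, by (5) and because $uv$ is not long. Their tails are distinct, so there are at most $w+\ell=150K$ of them. Hence
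$$|M|\le h_k(D)-n+3|W|+150K\le h_k(D)-n+156K.\qquad∎$$

### Step 3. Paths of long arcs

Let $L_0$ and $R_0$ be the first and last $16K$ vertices, respectively. Let $L$ and $R$ be the first and last $504K$ vertices. Put $V_0=V\setminus(L_0\cup R_0)$.

**Proposition 10.** There is a set $P$ of long arcs of $D[V_0]$, with distinct tails and distinct heads, such that every vertex of $V_0\setminus R$ is a tail and every vertex of $V_0\setminus L$ is a head.

*Proof.* The counting is similar to [5, Claim 3.2]. Consider the bipartite graph on two copies of $V_0$ whose edges are the long arcs of $D[V_0]$. The Mendelsohn–Dulmage theorem [8] states that if one matching covers a given set on the first side, and another covers a given set on the second side, then some matching covers both sets. By symmetry, it therefore suffices to check Hall's condition for tails in $V_0\setminus R$.

Put $b=w+d\le81K$. By (3), for $u\le v$ the digraph $D$ has at least $(v-u)/2-b$ long arcs from $u$ into $(u,v]$. The same bound holds for long arcs from $[u,v)$ into $v$.

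Let $\emptyset\ne X\subseteq V_0\setminus R$, and let $N$ be the set of heads of long arcs of $D[V_0]$ with tail in $X$. Put $x=\min X$ and $x'=\max X$. Since $x\notin N$, the set $[x,x']\setminus N$ has a largest element $y$. We compare $N$ and $X$ on three intervals.

- On $[x,y]$, the long arcs from $x$ give $|N\cap[x,y]|\ge(y-x)/2-b$. No long arc into $y$ has its tail in $X$, so $|X\cap[x,y]|\le(y-x)/2+b+1$.
- The interval $(y,x']$ is contained in $N$.
- At least $488K$ vertices of $V_0$ come after $x'$. None lies in $X$, and at least $244K-b$ lie in $N$.

Consequently $|N|-|X|\ge244K-3b-1\ge0$. ∎

### Step 4. Connectivity

Apply Lemma 7 to $M$ and $R_0$, and apply its reversed version to $M$ and $L_0$. This gives a set $F_0\subseteq D$ of at most $32K$ arcs such that $H=M\cup P\cup F_0$ satisfies
$$|N_H^+[A]|\ge|A|+k\quad(\emptyset\ne A\subseteq R_0),\qquad|N_H^-[B]|\ge|B|+k\quad(\emptyset\ne B\subseteq L_0).\tag{6}$$

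**Proposition 11.** The digraph $H'=H\cup D[L]\cup D[R]$ is $k$-strong.

*Proof.* Suppose $(A,S,B)$ is a separation of $H'$. One of the $k$ paths of $Q$ avoids $S$. It cannot both start in $A$ and end in $B$. So either $B$ meets $[n-k+1,n]$ or $A$ meets $[1,k]$. The properties of $M$, $P$ and $F_0$ established above are symmetric. We may therefore assume that there is a vertex $q\in B\cap[n-k+1,n]$.

Since $H'$ contains $D[L]$ and $D[R]$, Lemma 8 with $\delta=d$ gives
$$y-x<9(k-1)+16d<16K-k\tag{7}$$
whenever $x\in A$ and $y\in B$ both lie in $L$ or both lie in $R$.

*(i) $A$ is disjoint from $R\setminus R_0$.* This follows from (7) with $y=q$.

*(ii) $A$ is disjoint from $L_0$.* Otherwise, by (7), the $k$ vertices of $[32K+1,32K+k]$ all lie in $A\cup S$. From each of them, follow $P$ until reaching $R\setminus R_0$. The resulting $k$ paths are disjoint, because the arcs of $P$ have distinct heads and each advances by more than $w\ge k$. By (i), each path ends in $B\cup S$, so each meets $S$. This contradicts $|S|<k$.

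*(iii) $A\subseteq R_0$.* Suppose $A'=A\setminus R_0$ is nonempty. By (i) and (ii), $A'\subseteq V_0\setminus R$. Let $a=\min A'$, and let $p(A')$ be the set of successors in $P$ of the vertices of $A'$.

The set $p(A')$ consists of $|A'|$ vertices of $V_0$, all larger than $a+w$. The set $N_M^+[a]$ has at least $k$ vertices. All of them are at most $a+w$, since $M$ has no long arcs. As $a+w\le n-424K$, both sets avoid $R_0$. They are therefore disjoint subsets of $A'\cup S$. This gives $|A'|+k\le|A'|+|S|$, a contradiction.

By (iii) and (6), $|A|+k\le|N_H^+[A]|\le|A|+|S|$. This contradiction proves the proposition. ∎

Finally, apply Lemma 6 to $H\subseteq H'$ with $U=L\cup R$. We obtain a $k$-strong spanning subgraph of $D$ whose number of arcs is at most
$$|M|+|P|+|F_0|+2|L\cup R|\le\big(h_k(D)-n+156K\big)+(n-32K)+32K+2016K.$$
The right side equals $h_k(D)+2172K$. This proves Theorem 2. ∎

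## 4. Proofs of Theorems 1 and 3

**The function $\varphi$.** The edgeless graph on $d+1$ vertices and the complete graph on $k$ vertices give the lower bounds in (2). For the upper bound, order the vertices of any admissible $J$. The $(j+1)$th vertex has at least $\max\{0,j-d\}$ earlier neighbours, so $k|V(J)|-|E(J)|\le k(d+1)+\binom k2$.

If $d\ge2k-1$ and $|V(J)|=d+1+j$ with $j\ge0$, then $|E(J)|\ge j(d+1+j)/2\ge kj$. Hence $\varphi(k,d)=kd$ in this range.

**Upper bound.** By Theorem 2, it suffices to show that $h_k(D)\le kn+\varphi(k,d)$. For tournaments this inequality is due to [2]. By Lemma 5, we need to prove
$$k|Z|-k|W|-e_D(X,Y)\le\varphi(k,d)\tag{8}$$
for all $X,Y\subseteq V$, where $Z=X\cap Y$ and $W=V\setminus(X\cup Y)$.

By the definition of $\varphi$, we have $k|Z|-e_D(Z,Z)\le\varphi(k,d)+k$. This proves (8) if $W\ne\emptyset$. If $X=\emptyset$, the left side of (8) is at most 0. The same holds if $X=V$, because all in-degrees are at least $k$.

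In the remaining case, $W=\emptyset$ and $\emptyset\ne X\ne V$. Since $D$ is $k$-strong, at least $k$ arcs go from $X$ to $V\setminus X\subseteq Y\setminus Z$. Thus $e_D(X,Y)\ge e_D(Z,Z)+k$, and (8) follows.

**Lower bound.** We extend the construction of [2]. Let $J$ attain $\varphi(k,d)$, put $Z=V(J)$, and orient $J$ arbitrarily. Add two disjoint $k$-strong tournaments on new vertex sets $A$ and $B$. Include all arcs from $A$ to $Z$ and from $Z$ to $B$. Orient all pairs between $A$ and $B$ towards $B$, except for a matching of $k$ arcs from $B$ to $A$.

The resulting oriented graph $D$ has $\overline\Delta(D)\le d$, and is a tournament when $d=0$. After deleting fewer than $k$ vertices, what remains of each of $A$ and $B$ is strongly connected, and the two parts are joined in both directions. Every remaining vertex of $Z$ has an in-neighbour in $A$ and an out-neighbour in $B$. So $D$ is $k$-strong.

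Lemma 5 with $X=B\cup Z$ and $Y=A\cup Z$ gives
$$\mu_k(D)\ge h_k(D)\ge kn+k|Z|-|E(J)|-k=kn+\varphi(k,d).$$
This proves Theorem 3. Since $\varphi(k,0)=\binom k2$, it also proves Theorem 1. ∎

## 5. Proof of Theorem 4

Put $r=\lfloor(k-4)/6\rfloor$ and $t=1+\lfloor d/(2k)\rfloor$. Since $k\ge10$, we have $r\ge1$ and $k\le6r+9\le15r$. Also $t\ge\max\{1,d/(2k)\}\ge(k+d)/(3k)$. Hence $tr\ge(k+d)/45$.

**A gadget.** Take a tournament on a set $U_0$ of $k$ vertices with all in- and out-degrees at most $k/2$. Split $U_0$ into sets $U'$ and $U''$, each of size at most $(k+1)/2$. Add disjoint directed triangles $C_1,\dots,C_r$. Include all arcs from $U'$ to $C_i$, from $C_i$ to $U''$, and from $C_i$ to $C_j$ for $i<j$.

Call this tournament the *core*. It has at most $2k$ vertices. Its *blocks* are the triangles and the single vertices of $U_0$. Add a new vertex $y$ and all arcs from $U_0$ to $y$.

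So far, each vertex of $U_0$ has out-degree at most $k/2+3r+1\le k-1$. Each triangle vertex has out-degree at most $(k+1)/2+3r-2\le k-3$, and the three vertices of a triangle have equal out-degree. Give each block new *private* out-neighbours, each dominated by the whole block, until all core vertices have out-degree exactly $k$. Each block receives at least as many private out-neighbours as it has vertices. All in-degrees in the gadget are at most $k$.

**A regular subgraph.** Take $t$ disjoint gadgets. While some vertex $u$ has out-degree less than $k$, some vertex $v$ has in-degree less than $k$. Add a regular tournament on $2k+1$ new vertices, and replace one of its arcs $ab$ by the arcs $ub$ and $av$. Repeating this gives an oriented graph $H$ with all in- and out-degrees equal to $k$. By adding further disjoint regular tournaments on $2k+1$ vertices, we can make its order $n$ as large as we wish.

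**The digraph $D$.** Let $U$ be the union of the cores, and let $V^*=V(H)\setminus U$. Extend $H$ as follows.

1. In each gadget, add an arc from one vertex of each triangle to $y$.
2. Orient every remaining non-adjacent pair between $V^*$ and $U$ towards $U$.
3. Orient the remaining non-adjacent pairs inside $V^*$ so that $D[V^*]$ is $k$-strong.

The third step is possible for large $n$. Indeed, $H$ has bounded degrees, so a random orientation gives, with probability tending to 1, at least $k$ paths of length two within $V^*$ between every ordered pair of its vertices. The only non-adjacent pairs in $D$ lie in different cores. Therefore $\overline\Delta(D)\le2k(t-1)\le d$.

We check that $D$ is $k$-strong. Every nonempty subset $A_0$ of a block satisfies $|N_D^+[A_0]|\ge|A_0|+k$. This is clear for a single vertex. Two or three vertices of a triangle have $k-1$ common out-neighbours outside it, and one further out-neighbour: the third vertex or $y$, respectively.

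Given a nonempty $A\subseteq U$, apply this to its intersection with one block that it meets, and add the private out-neighbours of the other blocks that it meets. We get
$$|N_D^+[A]|\ge|A|+k.\tag{9}$$
In any separation $(A,S,B)$ of $D$, the set $V^*\setminus S$ lies entirely in $A$ or entirely in $B$. The first case is impossible because every vertex of $U$ has at least $k$ in-neighbours in $V^*$. The second contradicts (9). So $D$ is $k$-strong.

**Counting arcs.** The subgraph $H$ shows that $h_k(D)=kn$. Consider any $k$-strong spanning subgraph of $D$. In each gadget, it contains all $k$ arcs from $U_0$ to $y$, since their tails have out-degree exactly $k$ in $D$. It also contains the arc from each triangle to $y$, since otherwise that triangle has at most $k-1$ out-neighbours outside itself.

Thus the subgraph has $t$ vertices of in-degree at least $k+r$, and
$$\mu_k(D)\ge kn+tr\ge h_k(D)+\frac{k+d}{45}.\qquad∎$$

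## 6. A remaining question

We have shown that $0\le g(k)-\binom k2\le2400k$. We do not know whether $g(k)=\binom k2$ exactly. By Theorem 4, this cannot be proved by showing that $\mu_k(T)=h_k(T)$ for every $k$-strong tournament $T$.
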